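\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Waveform relaxation for fluid--structure interaction]{Neumann--Dirichlet and Dirichlet--Neumann waveform relaxation for fluid--structure interaction: continuous and time-discrete analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Waveform relaxation, fluid--structure interaction, added-mass effect, hidden regularity}
\subjclass[2020]{Primary 65M55; Secondary 74F10}

\begin{document}

\begin{abstract}
We consider a viscous incompressible fluid coupled to a bulk elastic solid across a fixed Lipschitz interface. The flow is governed by the Stokes equations or by the two-dimensional Navier--Stokes equations. We determine the behavior of the two basic partitioned waveform iterations for this problem, for all density ratios and all window lengths $T$.

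If the solid receives the interface velocity and the fluid the traction, the iteration converges from every finite energy initial guess, with error at most $(CT/k)^{k/2}$ after $k$ iterations. For Stokes flow this rate is sharp in every geometry. The classical iteration, in which the roles are exchanged, diverges from every inexact initial guess and for every relaxation parameter. For Stokes flow and the implicit Euler method, the first iteration has a convergence factor of order $\sqrt{\Delta t}$. The classical one needs a relaxation parameter of order at most $\Delta t$, and its best factor differs from one by a term of order $\sqrt{\Delta t}$. Finally, we show that superlinear convergence persists for solids with H\"older continuous coefficients of exponent $1/2$, and that this exponent cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Fluid--structure interaction (FSI) arises whenever a flow deforms a body and is in turn displaced by it, as in blood flow or aeroelasticity. Partitioned methods keep one solver for the fluid and one for the solid, and iterate on the interface velocity and traction. In waveform relaxation, each solver integrates over a whole time window before data are exchanged, so that the two can use their own time grids. For FSI, this approach is developed in~\cite{Ruth,KB}.

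There are two ways to distribute the coupling conditions. The classical choice prescribes the velocity for the fluid and the traction for the solid. We call it Dirichlet--Neumann waveform relaxation (DNWR). The opposite choice is Neumann--Dirichlet waveform relaxation (NDWR). For incompressible flow, the classical coupling suffers from the {\sl added-mass effect}, which is usually countered by under-relaxation. One would therefore like to know which of the two iterations converges, and how this depends on the relaxation parameter, the window length and the time step.

In the {\it continuous setting}, DNWR is known to converge superlinearly for coupled heat equations~\cite{GKM,BGKL}. For a heat equation coupled to a wave equation, optimized Schwarz waveform relaxation is analyzed in one dimension in~\cite{CK}. The closest results for FSI come from existence theory, where the hidden boundary regularity of waves~\cite{LLT} plays a central role~\cite{BGLT}. The fixed point constructions in~\cite{RV,KLT} give Dirichlet data to the solid and Neumann data to the fluid, as NDWR does. They treat moving interfaces, but need short times, smooth geometry and constant coefficients.

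In the {\it time-discrete setting}, the authors of~\cite{CGN} explain the added-mass effect for a potential flow and a thin wall, and show that sufficient relaxation restores convergence. Compressible and incompressible flows are compared in~\cite{vB}. For bulk solids, both couplings are studied without subiterations in~\cite{BHS,SBHS}, by normal modes in Cartesian geometry. There, the classical scheme becomes unstable under grid refinement, while the reversed one is stable if the solid is light enough. These computations anticipate, for a flat interface, the dichotomy proved below.

As noted in~\cite{KB}, convergence theorems for waveform iterations applied to coupled PDEs exist only in special cases. For a viscous incompressible fluid and a bulk solid in general geometry, to our knowledge, it has remained open whether either iteration converges on a given time window, at what rate, and whether relaxation can rescue the classical one.

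We answer these questions for a fixed Lipschitz interface. NDWR converges superlinearly without relaxation, for every density ratio, and in two dimensions for Navier--Stokes solutions of any size. DNWR diverges superlinearly from every inexact initial guess, for every relaxation parameter. Both facts follow from a single estimate in an exponentially weighted norm, which rests on a bound for the Dirichlet-to-Neumann map of the solid. We then choose the weight as a function of the iteration index. This technique is due to~\cite{AGK}, and we use the time-discrete form given in~\cite{BGKL}.

The paper is organized as follows. Section~\ref{sec:cont} contains the continuous analysis, including a matching lower bound for NDWR. In Section~\ref{sec:disc}, we treat the implicit Euler method and determine how both convergence factors depend on the time step. Section~\ref{sec:rough} identifies the regularity of the solid that NDWR needs.

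\section{Continuous convergence analysis}\label{sec:cont}

Let $\Omega_2\Subset\Omega$ be bounded Lipschitz domains in $\R^d$, $d\in\{2,3\}$, such that $\Omega_1:=\Omega\setminus\overline{\Omega_2}$ is connected. The fluid occupies $\Omega_1$, the solid occupies $\Omega_2$, and $\Gamma:=\partial\Omega_2$ is the interface. In nondimensional variables, the velocity $u$, the pressure $p$ and the displacement $w$ satisfy
\begin{equation}\label{eq:model}
\begin{aligned}
\rho_1(\partial_tu+\kappa\,u\cdot\nabla u)-\Div\Sigma_1&=f_1,\quad \Div u=0&&\text{in }\Omega_1\times(0,T),\\
\rho_2\,\partial_{tt}w-\Div\Sigma_2&=f_2&&\text{in }\Omega_2\times(0,T),
\end{aligned}
\end{equation}
with given initial values. Here $\Sigma_1=2\mu D(u)-pI$, $\Sigma_2=E\,D(w)$, and $D$ is the symmetric gradient. We take $\kappa=0$ for Stokes flow, and $\kappa=1$, $d=2$ for Navier--Stokes flow. With $n$ the outer normal of $\Omega_1$, the coupling conditions on $\Gamma$ are
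\begin{equation}\label{eq:coupling}
u=\partial_tw,\qquad \Sigma_1n-\tfrac12\kappa\rho_1(u\cdot n)u=\Sigma_2n .
\end{equation}
The quadratic term is the usual one in models with a fixed interface~\cite{Lions,BGLT}. On a closed part $\Gamma_D$ of $\partial\Omega$ we set $u=0$. On the rest of $\partial\Omega$, which may be empty, the left-hand side of the traction condition vanishes.

The constants $\rho_1$ and $\mu$ are positive. The density $\rho_2(x)$ is uniformly positive, and the elasticity tensor $E(x)$ is symmetric and uniformly positive definite on symmetric matrices. We assume $\rho_2,E\in C^{0,\alpha}(\overline{\Omega_2})$ with $0<\alpha\le1$. {\it Outside Lemma~\ref{lem:solid} and Section~\ref{sec:rough}, we take $\alpha=1$.} Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on the domains and the coefficients.

Given an interface velocity $h^k$, one step of the two iterations reads as follows, with a relaxation parameter $\theta\in(0,1]$.
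\begin{itemize}
\item {\bf NDWR.} Solve the solid problem with $\partial_tw=h^k$ on $\Gamma$. Solve the fluid problem with the resulting traction. Set $h^{k+1}:=(1-\theta)h^k+\theta\,u|_\Gamma$.
\item {\bf DNWR.} Solve the fluid problem with $u=h^k$ on $\Gamma$. Solve the solid problem with the resulting traction. Set $h^{k+1}:=(1-\theta)h^k+\theta\,\partial_tw|_\Gamma$.
\end{itemize}
If $\Gamma_D=\partial\Omega$, the fluid problem in DNWR requires $\int_\Gamma h^k\cdot n=0$. The free constant in the pressure is then chosen so that the solid keeps its volume.

We write $\gamma$ for the trace on $\Gamma$, $\norm{\cdot}$ for $L^2$ norms over domains, $\norm{\cdot}_\Gamma$ for the norm of $L^2(\Gamma)$, and
\[
\begin{gathered}
V:=\{u\in H^1(\Omega_1)^d:\ \Div u=0,\ u=0\text{ on }\Gamma_D\},\\
W:=L^\infty(0,T;L^2(\Omega_1)^d)\cap L^2(0,T;V).
\end{gathered}
\]
We fix a finite energy solution $(u^*,w^*)$ of \eqref{eq:model}--\eqref{eq:coupling}. Such solutions are obtained by Galerkin's method~\cite{Lions,DGHL,BGLT}, and we only use that $u^*\in W$.

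\begin{definition}\label{def:norms}
For $\lambda>0$, let $|u|_\lambda^2:=\lambda\norm{u}^2+\norm{u}_{H^1(\Omega_1)}^2$. For functions of time with values in $V$, we set
\[
\norm{u}_T^2:=\int_0^T|u(\tau)|_{1/T}^2\,d\tau,\qquad
\norm{u}_{r,t}^2:=\int_0^t\e^{-2r\tau}|u(\tau)|_r^2\,d\tau .
\]
The Laplace transform is $\hat u(s):=\int_0^\infty\e^{-st}u(t)\,dt$.
\end{definition}

We measure errors in $\norm{\cdot}_T$, and $r$ is an auxiliary parameter. For $r\ge1/T$, we have
\begin{equation}\label{eq:equiv}
\norm{u}_T\le\e^{rT}\norm{u}_{r,T},\qquad \norm{u}_{r,T}\le\sqrt{rT}\,\norm{u}_T .
\end{equation}
The function $\omega\mapsto\hat u(r+i\omega)$ is the Fourier transform of $\e^{-rt}u$, so Plancherel's theorem applies on vertical lines. Multiplication of $\hat u$ by a function that is analytic and polynomially bounded in a right half-plane is a causal operation. We may therefore extend data beyond $T$ as we wish.

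To write the error equations, we introduce for $\Real s>0$ the forms
\[
\begin{aligned}
a_s(u,\varphi)&:=\int_{\Omega_1}s\rho_1u\cdot\bar\varphi+2\mu D(u):D(\bar\varphi),\\
b_s(z,Y)&:=\int_{\Omega_2}s^2\rho_2z\cdot\bar Y+E\,D(z):D(\bar Y).
\end{aligned}
\]
Given $v\in H^{1/2}(\Gamma)^d$, there is a unique $z\in H^1(\Omega_2)^d$ with trace $v$ such that $b_s(z,\cdot)$ vanishes on $H^1_0(\Omega_2)^d$, because $\Real(\bar sb_s)$ is coercive. We define
\[
\langle S(s)v,\gamma Y\rangle:=s^{-1}b_s(z,Y),\qquad Y\in H^1(\Omega_2)^d .
\]
The analytic function $S(s)$ is the symbol of the causal operator $\mathcal S$ that maps the interface velocity of a solid, initially at rest and without forcing, to $-\Sigma_2n$.

For $v\in L^2(0,T;V)$, let $e=\Phi(v)$ be the solution with $e(0)=0$ of
\begin{equation}\label{eq:error}
\begin{aligned}
\rho_1(\partial_te,\varphi)+a_0(e,\varphi)
&+\kappa\bigl[\mathcal N(u^*+e,u^*+e,\varphi)-\mathcal N(u^*,u^*,\varphi)\bigr]\\
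&=-\langle\mathcal S\gamma v,\gamma\varphi\rangle\qquad\text{for all }\varphi\in V,
\end{aligned}
\end{equation}
where $\mathcal N(u,v,\varphi):=\frac{\rho_1}2[(u\cdot\nabla v,\varphi)-(u\cdot\nabla\varphi,v)]$. Thus $\Phi(v)$ is the error of the fluid when the solid is driven by the velocity error $\gamma v$. Lemma~\ref{lem:Phi} shows that $\Phi$ is well defined.

For NDWR, we take any initial guess of the form $h^0=\gamma(u^*+e^0)$ with $e^0\in L^2(0,T;V)$. Then $h^k=\gamma(u^*+e^k)$, where
\begin{equation}\label{eq:ND}
e^{k+1}=(1-\theta)e^k+\theta\,\Phi(e^k).
\end{equation}
For DNWR, let $e^k$ be the error of the fluid solution computed from $h^k$, so that again $h^k=\gamma(u^*+e^k)$. By the update formula, the solid returns an interface velocity with error $\gamma(e^{k+1}-(1-\theta)e^k)/\theta$. Its traction is that of the fluid, and hence
\begin{equation}\label{eq:DN}
e^k=\Phi\Bigl(\frac{e^{k+1}-(1-\theta)e^k}{\theta}\Bigr).
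\end{equation}

We first estimate the solid. For $\lambda\ge1$, we use the norms
\[
\norm{G}_{1,\lambda}^2:=\norm{\nabla G}^2+\lambda^2\norm{G}^2,\qquad
[v]_\lambda^2:=\lambda^{-1}\norm{v}_{H^{1/2}(\Gamma)}^2+\norm{v}_\Gamma^2 .
\]
Every $v\in H^{1/2}(\Gamma)^d$ has an extension $G\in H^1(\R^d)^d$ with compact support in $\Omega$ and
\begin{equation}\label{eq:lift}
\norm{G}_{1,\lambda}^2\le C\lambda[v]_\lambda^2 .
\end{equation}
Indeed, take $G_0$ with trace $v$ and $\norm{G_0}_{H^1}\le C\norm{v}_{H^{1/2}(\Gamma)}$. Integration in a transversal direction bounds the integral of $|G_0|^2$ over the $\delta$-neighborhood of $\Gamma$ by $C(\delta\norm{v}_\Gamma^2+\delta^2\norm{G_0}_{H^1}^2)$. It then suffices to cut off $G_0$ at distance $\delta=c/\lambda$ from $\Gamma$.

\begin{lemma}\label{lem:solid}
Let $0<\alpha\le1$, $\Real s\ge1$ and $m(s):=1+|s|^{1-\alpha}/\Real s$. Then
\begin{equation}\label{eq:solid}
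|\langle S(s)v,y\rangle|\le C\,m(s)\,[v]_{|s|}\,[y]_{|s|},\qquad v,y\in H^{1/2}(\Gamma)^d .
\end{equation}
Moreover, for $u,\varphi\in V$ and $1\le\lambda\le|s|$,
\begin{equation}\label{eq:key}
|\langle S(s)\gamma u,\gamma\varphi\rangle|\le C\,m(s)\,\lambda^{-1/2}\,|u|_\lambda\,|\varphi|_\lambda .
\end{equation}
\end{lemma}

The standard energy argument~\cite{BH} gives the factor $|s|/\Real s$ instead of $m(s)$, which is too large for our purpose. For Lipschitz coefficients, we improve it with the Rellich multiplier, as in~\cite{LLT} for smooth domains and in~\cite{AA} for the Laplacian on Lipschitz domains. The frequency-dependent smoothing of the coefficients in the last step goes back to~\cite{CDS}.

\begin{proof}
Let $r=\Real s$. For an open set $O\subset\Omega_2$, restrict the integral in $b_s$ to $O$. For $G,Y\in H^1(\R^d)^d$, let $P_sG\in G+H_0^1(O)^d$ be such that $b_s(P_sG,\cdot)$ vanishes on $H_0^1(O)^d$, and put $B_s(G,Y):=b_s(P_sG,Y)$. By symmetry of the coefficients,
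\begin{equation}\label{eq:sym}
B_s(G,Y)=b_s(P_sG,P_{\bar s}Y)=b_s(G,P_{\bar s}Y)=\overline{B_{\bar s}(Y,G)} .
\end{equation}
With $z=P_sG$, we have
\[
\Real(\bar sB_s(G,G))=r\int_O|s|^2\rho_2|z|^2+E\,D(z):D(\bar z).
\]
Korn's first inequality for $z-G$ therefore gives, with $C$ independent of $O$,
\begin{equation}\label{eq:energy}
r\norm{z}_{1,|s|}^2\le C|s|\,|B_s(G,G)|+Cr\norm{\nabla G}^2 .
\end{equation}
Here and below, norms of $z$ are taken over $O$, and those of $G$ and $Y$ over $\R^d$.

{\it Step 1: Rellich estimate.} In Steps 1 and 2, we assume that $\rho_2$ and $E$ have Lipschitz constants at most $Lr$, and we let $C$ depend on $L$. By~\cite[Theorem 1.12]{Verchota}, there are smooth domains $O_j\Subset\Omega_2$, eventually containing each compact subset of $\Omega_2$, and a smooth vector field $X$ with $X\cdot\nu\ge c$ on every $\partial O_j$, where $\nu$ is the outer normal. Take $O=O_j$ and a smooth $G$. Then $z\in H^2(O)^d$ by elliptic regularity.

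Let $\Sigma=E\,D(z)$. We multiply $s^2\rho_2z-\Div\Sigma=0$ by $(X\cdot\nabla)\bar z$, take real parts, insert $s^2=2rs-|s|^2$, and integrate by parts. The remaining volume terms are quadratic in $(sz,\nabla z)$, and each contains the factor $r$ or one derivative of $X$, $\rho_2$ or $E$. Hence
\[
\Bigl|\int_{\partial O}\tfrac12(X\cdot\nu)\bigl(\Sigma:\nabla\bar z-|s|^2\rho_2|z|^2\bigr)-\Real\bigl(\Sigma\nu\cdot(X\cdot\nabla)\bar z\bigr)\Bigr|\le Cr\norm{z}_{1,|s|}^2 .
\]
On $\partial O$, we have $z=G$ and $\nabla z=\nabla G+g\otimes\nu$ with $g=\partial_\nu(z-G)$. Let $A$ be the symmetric part of $g\otimes\nu$. The integrand equals $-\frac12(X\cdot\nu)\,EA:\bar A$, up to terms bounded by $C(|g||\nabla G|+|\nabla G|^2+|s|^2|G|^2)$. Since $EA:\bar A\ge c|g|^2$, we find
\[
\norm{\Sigma\nu}_{\partial O}^2\le C\bigl(\norm{\nabla G}_{\partial O}^2+|s|^2\norm{G}_{\partial O}^2+r\norm{z}_{1,|s|}^2\bigr).
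\]
Now $B_s(G,Y)=\int_{\partial O}\Sigma\nu\cdot\bar Y$. Inserting \eqref{eq:energy} and using Young's inequality gives
\begin{equation}\label{eq:rellich}
\norm{\Sigma\nu}_{\partial O}^2\le C\bigl(\norm{\nabla G}_{\partial O}^2+|s|^2\norm{G}_{\partial O}^2+|s|\norm{\nabla G}^2\bigr).
\end{equation}

{\it Step 2: data in $H^1$.} The divergence theorem for $X|f|^2$ gives $\norm{f}_{\partial O}^2\le C\norm{f}\norm{f}_{H^1}$, uniformly in $j$. Let $\lambda_i=2^i|s|$. We split $G=\sum_{i\ge0}G_i$ in Fourier space into the pieces $|\xi|\le\lambda_0$ and $\lambda_{i-1}<|\xi|\le\lambda_i$, and likewise $Y$. By \eqref{eq:rellich}, the traction of $P_sG_i$ has norm at most $C\lambda_i^{3/2}\norm{G_i}$ in $L^2(\partial O)$, while $\norm{Y_l}_{\partial O}\le C\lambda_l^{1/2}\norm{Y_l}$. We use this for $i\le l$, and exchange the roles by \eqref{eq:sym} for $i>l$. Thus
\[
|B_s(G_i,Y_l)|\le C\,2^{-|i-l|/2}\,\lambda_i\norm{G_i}\,\lambda_l\norm{Y_l}.
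\]
Summation with Schur's test yields
\begin{equation}\label{eq:Blip}
|B_s(G,Y)|\le C\norm{G}_{1,|s|}\norm{Y}_{1,|s|}.
\end{equation}
The function $P_sG-G$ for $O_j$, extended by zero, is the Galerkin approximation in $H_0^1(O_j)^d$ of the corresponding function for $\Omega_2$. By C\'ea's lemma, it converges in $H^1$ as $j\to\infty$. Hence \eqref{eq:Blip} also holds for $O=\Omega_2$.

{\it Step 3: H\"older coefficients.} Let $O=\Omega_2$. Using a partition of unity at scale $1/|s|$, we replace $\rho_2$ and $E$ by convex combinations of their point values. The new coefficients have the same upper and lower bounds, differ from the old ones by at most $C|s|^{-\alpha}$, and have Lipschitz constants at most $C|s|^{1-\alpha}$. We also replace $s$ by $s':=s+|s|^{1-\alpha}$, and write $b'$, $P'$, $B'$ for the resulting objects. Since $\Real s'\ge|s|^{1-\alpha}$ and $|s|\le|s'|\le2|s|$, the bound \eqref{eq:Blip} holds for $B'$. Moreover, by \eqref{eq:energy},
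\[
\norm{P'_{\bar s'}Y}_{1,|s|}^2\le C|s|^{\alpha}\norm{Y}_{1,|s|}^2 .
\]
Let $M$ be the best constant in \eqref{eq:Blip} for $B_s$. As in \eqref{eq:sym},
\[
B_s(G,Y)-B'_{s'}(G,Y)=(b_s-b'_{s'})(P_sG,P'_{\bar s'}Y),
\]
and $b_s-b'_{s'}$ has norm at most $C|s|^{-\alpha}$ with respect to $\norm{\cdot}_{1,|s|}$. Applying \eqref{eq:energy} to $P_sG$, we obtain
\[
M\le C+C|s|^{-\alpha/2}\bigl(1+M|s|/r\bigr)^{1/2}.
\]
Therefore $M\le Cm(s)$, and \eqref{eq:lift} gives \eqref{eq:solid}.

Finally, the trace inequalities in $\Omega_1$ show that
\[
[\gamma u]_{|s|}^2\le C\bigl(\lambda^{-1}\norm{u}_{H^1}^2+\norm{u}\norm{u}_{H^1}\bigr)\le C\lambda^{-1/2}|u|_\lambda^2 ,
\]
which proves \eqref{eq:key}.
\end{proof}

For $\alpha=1$, we have $m(s)\le2$. The factor $\lambda^{-1/2}$ in \eqref{eq:key} then makes $\Phi$ small in the weighted norms.

\begin{lemma}\label{lem:Phi}
The map $\Phi:L^2(0,T;V)\to W$ is well defined, and for all $r\ge1$,
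\begin{equation}\label{eq:Phi}
\norm{\Phi(v)}_{r,T}\le C_*r^{-1/2}\norm{v}_{r,T},
\end{equation}
where
\[
C_*:=C\exp\Bigl(C\kappa\int_0^T\bigl(\norm{u^*}_{H^1}^2+\norm{u^*}_{L^4}^4\bigr)dt\Bigr)<\infty .
\]
\end{lemma}

\begin{proof}
Let $v,\varphi\in L^2(0,T;V)$ and $t\le T$. By causality, we may set both functions to zero after time $t$. Plancherel's theorem and \eqref{eq:key} with $\lambda=r$ give
\begin{equation}\label{eq:load}
\Bigl|\int_0^t\e^{-2r\tau}\langle\mathcal S\gamma v,\gamma\varphi\rangle\,d\tau\Bigr|\le Cr^{-1/2}\norm{v}_{r,t}\norm{\varphi}_{r,t}.
\end{equation}
In particular, the right-hand side of \eqref{eq:error} lies in $L^2(0,T;V')$. The classical theory of the Stokes and two-dimensional Navier--Stokes equations~\cite[Chapter 1]{Lions} then gives a unique solution $e\in W$. It satisfies the energy identity. For $\kappa=1$, this follows by mollification in time, since $e\in L^4(L^4)$ and $\partial_te\in L^2(V')+L^{4/3}(L^{4/3})$.

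We test with $\e^{-2rt}e$. By Korn's second inequality, $r\rho_1\norm{e}^2+a_0(e,e)\ge2c|e|_r^2$. Since $\mathcal N(\cdot,e,e)=0$, the convective terms reduce to $\kappa\mathcal N(e,u^*,e)$. For $d=2$, Ladyzhenskaya's inequality $\norm{e}_{L^4}^2\le C\norm{e}\norm{e}_{H^1}$ gives
\[
\kappa|\mathcal N(e,u^*,e)|\le c\norm{e}_{H^1}^2+\tfrac12g\rho_1\norm{e}^2,\qquad
g:=C\kappa\bigl(\norm{u^*}_{H^1}^2+\norm{u^*}_{L^4}^4\bigr),
\]
and also shows that $g\in L^1(0,T)$. The function $y(t):=\frac12\rho_1\e^{-2rt}\norm{e(t)}^2+c\norm{e}_{r,t}^2$ thus satisfies, by \eqref{eq:load},
\[
y(t)\le\int_0^tgy\,d\tau+Cr^{-1/2}\norm{v}_{r,T}\norm{e}_{r,T}.
\]
Gronwall's lemma proves \eqref{eq:Phi}.
\end{proof}

Note that $C_*$ depends on the exact solution, but not on the iterates. For Stokes flow, it is also independent of $T$. We can now give an estimate for any relaxation parameter.

\begin{theorem}[Convergence of NDWR]\label{thm:ND}
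For all $T>0$, $\theta\in(0,1]$ and $e^0\in L^2(0,T;V)$, the errors of NDWR satisfy
\[
\norm{e^k}_T\le\inf_{r\ge\max(1,1/T)}\sqrt{rT}\,\e^{rT}\bigl(1-\theta+\theta C_*r^{-1/2}\bigr)^k\,\norm{e^0}_T .
\]
In particular, $e^k\to0$.
\end{theorem}

\begin{proof}
By \eqref{eq:ND} and \eqref{eq:Phi}, each step multiplies $\norm{e^k}_{r,T}$ by at most $1-\theta+\theta C_*r^{-1/2}$. This factor is less than one for $r>C_*^2$. We conclude with \eqref{eq:equiv}.
\end{proof}

The best bound is obtained without relaxation.

\begin{corollary}\label{cor:super}
For $\theta=1$ and every integer $k\ge T$,
\begin{equation}\label{eq:super}
\norm{e^k}_T\le\Bigl(\frac{15\,C_*^2\,T}{k}\Bigr)^{k/2}\norm{e^0}_T .
\end{equation}
\end{corollary}

\begin{proof}
Take $r=k/T$, and use $k\le2^k$ and $2\e^2<15$.
\end{proof}

The solid converges at the same rate. Indeed, if $z$ is the displacement error caused by $\gamma e^k$, then
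\begin{equation}\label{eq:passive}
\Real\langle S(s)\gamma\hat e^k,\gamma\hat e^k\rangle=\Real s\int_{\Omega_2}\rho_2|s\hat z|^2+E\,D(\hat z):\overline{D(\hat z)} .
\end{equation}
By \eqref{eq:key}, the integral of the energy of $z$ over $(0,T)$ is thus at most $C_T\norm{e^k}_T^2$.

We next show that \eqref{eq:super} is sharp. For $\kappa=0$, the map $\Phi$ has the symbol $-K(s)$, where $K(s):V\to V$ is defined by
\[
a_s(K(s)u,\varphi)=\langle S(s)\gamma u,\gamma\varphi\rangle\qquad\text{for all }\varphi\in V .
\]
Korn's second inequality gives
\begin{equation}\label{eq:coercive}
\Real a_s(u,u)\ge c|u|_r^2,\qquad|a_s(u,u)|\ge c|u|_{|s|}^2\qquad\text{for }\Real s\ge r\ge1 .
\end{equation}
For real $s=\sigma$, the operator $K(\sigma)$ is self-adjoint and nonnegative with respect to $a_\sigma$.

\begin{lemma}\label{lem:real}
For real $\sigma\ge1$, we have $c[v]_\sigma^2\le\langle S(\sigma)v,v\rangle\le C[v]_\sigma^2$ and
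\[
c\,\sigma^{-1/2}\le\sup_{u\in V\setminus\{0\}}\frac{\langle S(\sigma)\gamma u,\gamma u\rangle}{a_\sigma(u,u)}\le C\sigma^{-1/2}.
\]
\end{lemma}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:solid} and \eqref{eq:coercive}. If $z$ is the solution in the solid with trace $v$, Korn's second inequality and the trace inequalities give
\[
\langle S(\sigma)v,v\rangle\ge c\sigma^{-1}\norm{z}_{1,\sigma}^2\ge c[v]_\sigma^2 .
\]
Now fix $x_0\in\Gamma$ and a divergence-free $\Psi\in C_c^\infty(\R^d)^d$ that equals a constant unit vector on the unit ball. Let $u(x)=\Psi((x-x_0)/\delta)$ with $\delta=\delta_0\sigma^{-1/2}$, where $\delta_0$ is so small that $u$ vanishes near $\partial\Omega$. Then $u\in V$, $\norm{\gamma u}_\Gamma^2\ge c\delta^{d-1}$ and $a_\sigma(u,u)\le C\delta^{d-2}$. The quotient is therefore at least $c\delta$.
\end{proof}

\begin{theorem}[Sharpness]\label{thm:sharp}
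Let $\kappa=0$ and $\theta=1$. For every $T>0$ and every integer $k\ge T$, there is $e^0\ne0$ such that the errors of NDWR satisfy
\[
\norm{e^k}_T\ge(cT/k)^{k/2}\norm{e^0}_T .
\]
\end{theorem}

\begin{proof}
The idea is to evaluate the Laplace transform at a real point so large that times beyond $T$ do not contribute. Let $r=k/T$ and $\sigma=Mr$, with $M\ge2$ to be fixed. By Lemma~\ref{lem:real}, the spectral theorem and Jensen's inequality, there is $\varphi\in V$ with
\[
|\varphi|_\sigma=1,\qquad|K(\sigma)^k\varphi|_\sigma\ge c\,(c_1\sigma^{-1/2})^k,
\]
where $c_1>0$ is independent of $\sigma$ and $k$. Let $e^0(t)=\varphi$ for $t<1/\sigma$ and $e^0(t)=0$ afterwards. Then $\norm{e^0}_T$ and $\norm{e^0}_{r,\infty}$ are at most $\sigma^{-1/2}$, and $\hat e^0(\sigma)=(1-\e^{-1})\varphi/\sigma$. Hence, for a constant $c_0>0$,
\[
c_0\sigma^{-1}(c_1\sigma^{-1/2})^k\le|\hat e^k(\sigma)|_\sigma\le\int_0^\infty\e^{-\sigma t}|e^k(t)|_\sigma\,dt .
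\]
By the Cauchy--Schwarz inequality, the integral over $(0,T)$ is at most $\sqrt T\norm{e^k}_T$. Since \eqref{eq:Phi} holds on $(0,\infty)$ for $\kappa=0$, the integral over $(T,\infty)$ is at most
\[
\sigma^{-1/2}\e^{-(\sigma-r)T}\sqrt M\,\norm{e^k}_{r,\infty}\le\sigma^{-1}\sqrt M\bigl(\e^{1-M}\sqrt M\,C_*\sigma^{-1/2}\bigr)^k .
\]
We fix $M$ such that $\e^{1-M}\sqrt M\,C_*/c_1\le\min(1,c_0/(2\sqrt M))$. The second integral is then at most half of the lower bound, and we obtain
\[
\norm{e^k}_T\ge\frac{c_0}{2\sqrt{Mk}}\Bigl(\frac{c_1^2T}{Mk}\Bigr)^{k/2}\norm{e^0}_T .
\]
The factor in front is at least $c^k$, which proves the claim.
\end{proof}

Read in the opposite direction, Lemma~\ref{lem:Phi} settles the classical iteration. We allow the relaxation parameter to change from step to step, possibly in dependence on the iterates.

\begin{theorem}[Divergence of DNWR]\label{thm:DN}
Let $T>0$, and suppose that all relaxation parameters lie in $[\theta_0,1]$ with $\theta_0>0$. If the errors $e^0,\dots,e^k$ of DNWR belong to $W$ and $k\ge T\max(1,4C_*^2/\theta_0^2)$, then
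\[
\norm{e^k}_T\ge\Bigl(\frac{\theta_0^2\,k}{60\,C_*^2\,T}\Bigr)^{k/2}\norm{e^0}_T .
\]
Thus, unless $h^0$ is the exact interface velocity, either some iterate leaves $W$ or the error tends to infinity superlinearly.
\end{theorem}

\begin{proof}
Let $r=k/T$ and $q=C_*r^{-1/2}/\theta_0$, so that $q\le1/2$. By \eqref{eq:DN} and \eqref{eq:Phi},
\[
\norm{e^j}_{r,T}\le q\bigl(\norm{e^{j+1}}_{r,T}+\norm{e^j}_{r,T}\bigr),\qquad0\le j<k .
\]
Hence $\norm{e^0}_{r,T}\le(2q)^k\norm{e^k}_{r,T}$. By \eqref{eq:equiv}, this gives $\norm{e^0}_T\le\sqrt k\,(2\e q)^k\norm{e^k}_T$, and we conclude as in Corollary~\ref{cor:super}.
\end{proof}

The divergence is not caused by rough data. For Stokes flow, both subproblems have polynomially bounded symbols. If the initial error is smooth in time and vanishes near $t=0$, all iterates therefore belong to $W$, and the theorem applies for all large $k$.

\section{Time-discrete analysis}\label{sec:disc}

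Relaxation does make the classical coupling converge in computations, and we now show how this depends on the time step. Let $\kappa=0$ and $\Delta t=T/N$. We apply the implicit Euler method to both subproblems, that is, we replace every $\partial_t$ by the backward difference quotient. The errors $e^{n,k}$ at the times $n\Delta t$ are measured by
\[
\norm{\boldsymbol e^k}^2:=\Delta t\sum_{n=1}^N|e^{n,k}|_{1/T}^2 .
\]
The generating functions $\sum_{n\ge1}e^{n,k}\zeta^n$ satisfy the same equations as the Laplace transforms in Section~\ref{sec:cont}, with $s=(1-\zeta)/\Delta t$.

\begin{theorem}\label{thm:disc}
For $\theta=1$ and $T/k+\Delta t\le1$, the errors of time-discrete NDWR satisfy
\begin{equation}\label{eq:disc}
\norm{\boldsymbol e^k}\le\Bigl(C\Bigl(\frac Tk+\Delta t\Bigr)\Bigr)^{k/2}\norm{\boldsymbol e^0}.
\end{equation}
\end{theorem}

\begin{proof}
Let $r=(T/k+\Delta t)^{-1}$, and extend $\boldsymbol e^0$ by zero. On the disc $|\zeta|\le1-r\Delta t$, we have $\Real s\ge r\ge1$. There, \eqref{eq:key} and \eqref{eq:coercive} give $|K(s)u|_r\le Cr^{-1/2}|u|_r$. Parseval's theorem on the boundary of this disc yields
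\[
\sum_{n=1}^N|e^{n,k}|_r^2\le(1-r\Delta t)^{-2N}(C^2/r)^{k}\sum_{n=1}^N|e^{n,0}|_r^2 .
\]
We have $(1-r\Delta t)^{-N}=(1+k/N)^N\le\e^k$. Moreover, $rT=kN/(k+N)$ lies in $[1/2,k]$, so passing from $|\cdot|_r$ to $|\cdot|_{1/T}$ costs a factor of at most $\sqrt{2k}\le2^k$.
\end{proof}

The bound \eqref{eq:disc} has the form of \eqref{eq:super} as long as $k\le N$. For larger $k$, it describes linear convergence with a factor of order $\sqrt{\Delta t}$. We now determine the {\it convergence factor}, that is, the spectral radius of the iteration operator, for both methods.

By causality, this operator is block lower triangular in time with identical diagonal blocks. The convergence factor is therefore independent of $N$, and equals that of the usual subiteration within one time step. With $\sigma=1/\Delta t$, we define on $\gamma V$ the quadratic forms
\[
F(v):=\min\{a_\sigma(u,u):u\in V,\ \gamma u=v\},\qquad S(v):=\langle S(\sigma)v,v\rangle ,
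\]
and we denote by $\Lambda_-$ and $\Lambda_+$ the infimum and the supremum of $F/S$. In terms of the associated operators, the diagonal blocks are $-F^{-1}S$ for NDWR with $\theta=1$, and $(1-\theta)I-\theta S^{-1}F$ for DNWR. Both are self-adjoint with respect to $S$.

\begin{lemma}\label{lem:spectrum}
For $\Delta t\le1$, we have
\[
c\,\Delta t^{-1/2}\le\Lambda_-\le C\Delta t^{-1/2},\qquad c\,\Delta t^{-1}\le\Lambda_+\le C\Delta t^{-1}.
\]
\end{lemma}

\begin{proof}
The bounds for $\Lambda_-$ are those of Lemma~\ref{lem:real}.

For the lower bound on $\Lambda_+$, let $v$ be the first coordinate vector, and let $\chi\in C_c^\infty(\Omega)$ equal one near $\overline{\Omega_2}$. Then $v\in\gamma V$, as it is the trace of the curl of $\chi$ times a linear potential. Every $u\in V$ with $\gamma u=v$ satisfies
\[
\int_{\Omega_1}u\cdot\nabla(\chi x_1)=\int_\Gamma x_1n_1=-|\Omega_2| .
\]
Hence $\norm{u}\ge c$ and $F(v)\ge c\sigma$. This is the added mass. On the other hand, $S(v)\le C$ by Lemma~\ref{lem:real}.

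For the upper bound, by Lemma~\ref{lem:real} it suffices to prove $F(v)\le C\sigma[v]_\sigma^2$. If $V$ contains a field with nonzero flux through $\Gamma$, we fix one and subtract from $v$ a multiple of its trace, with a coefficient bounded by $C\norm{v}_\Gamma$. We may thus assume $\int_\Gamma v\cdot n=0$. Take $G$ from \eqref{eq:lift} with $\lambda=\sigma$. The function $g=\Div G$ has mean zero in $\Omega_1$, and integration by parts gives
\[
\norm{g}_{H^1(\Omega_1)'}\le C(\norm{G}+\norm{v}_\Gamma).
\]
On a bounded Lipschitz domain, Bogovskii's operator $\mathcal B$ satisfies $\Div\mathcal Bg=g$ for $g$ of mean zero, and it is bounded from $L^2$ to $H_0^1$ and from $(H^1)'$ to $L^2$, see~\cite{GHH}. Therefore $u=G-\mathcal Bg$ belongs to $V$, has trace $v$, and satisfies
\[
a_\sigma(u,u)\le C\bigl(\norm{G}_{1,\sigma}^2+\sigma\norm{v}_\Gamma^2\bigr)\le C\sigma[v]_\sigma^2 .\qedhere
\]
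\end{proof}

\begin{theorem}\label{thm:factors}
Let $\Delta t\le1$.
\begin{itemize}
\item[(i)] The convergence factor of NDWR with $\theta=1$ lies between $c\sqrt{\Delta t}$ and $C\sqrt{\Delta t}$.
\item[(ii)] The convergence factor of DNWR is less than one if and only if $\theta<\theta_{\max}$, where $c\Delta t\le\theta_{\max}\le C\Delta t$. Its minimum over $\theta$ lies between $1-C\sqrt{\Delta t}$ and $1-c\sqrt{\Delta t}$.
\end{itemize}
\end{theorem}

\begin{proof}
The factor in (i) is $1/\Lambda_-$. The factor in (ii) is $\max_\pm|1-\theta(1+\Lambda_\pm)|$. It is less than one exactly for $\theta<2/(1+\Lambda_+)$, and its minimum is
\[
1-\frac{2(1+\Lambda_-)}{2+\Lambda_-+\Lambda_+}.
\]
It remains to apply Lemma~\ref{lem:spectrum}.
\end{proof}

Refining the time step thus accelerates NDWR, whereas the number of iterations that optimally relaxed DNWR needs for a given error reduction grows like $\Delta t^{-1/2}$.

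\section{Influence of the regularity of the solid}\label{sec:rough}

So far, the coefficients of the solid were Lipschitz continuous. We now show that the relevant threshold is $\alpha=1/2$. Throughout this section, we consider continuous NDWR with $\kappa=0$ and $\theta=1$, and we define the errors by $\hat e^k=(-K(s))^k\hat e^0$.

\begin{theorem}[Case $\alpha\ge1/2$]\label{thm:holder}
If $\alpha\ge1/2$ and $e^0\in H^1(0,T;V)$ with $e^0(0)=0$, then for every integer $k\ge T$,
\[
\norm{e^k}_T\le(CT/k)^{k/2}\,T\norm{\partial_te^0}_T .
\]
\end{theorem}

\begin{proof}
Let $\Real s=r=k/T$. Since $|s|\ge r\ge1$ and $\alpha\ge1/2$, we have $m(s)|s|^{-1/2}\le2r^{-1/2}$. By \eqref{eq:key} with $\lambda=|s|$ and \eqref{eq:coercive},
\[
|K(s)u|_{|s|}\le Cr^{-1/2}|u|_{|s|}.
\]
Let $g$ be $\partial_te^0$ extended by zero, so that $\hat e^0=\hat g/s$. Then
\[
|\hat e^k|_r\le(Cr^{-1/2})^k|s|^{-1}|\hat g|_{|s|}\le(Cr^{-1/2})^kr^{-1}|\hat g|_r .
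\]
Plancherel's theorem and \eqref{eq:equiv} complete the proof.
\end{proof}

Here a single time derivative of the initial error suffices for all $k$. Below the threshold, no fixed number of derivatives does. Our example uses oscillating coefficients of the type introduced in~\cite{CDS}, which were used in~\cite{CZ} to concentrate waves.

\begin{theorem}[Case $\alpha<1/2$]\label{thm:counter}
Let $0<\alpha<1/2$, let $\Omega_2$ and $\Omega$ be the discs of radii $1$ and $2$ around the origin, and let $\Gamma_D=\partial\Omega$. There is an isotropic solid with $C^{0,\alpha}$ coefficients such that, for all $T>0$ and all integers $l\ge0$ and $k>l/(1/2-\alpha)$,
\[
\sup\bigl\{\norm{e^k}_T:\ e^0\in C_c^\infty((0,T);V),\ \norm{\partial_t^le^0}_T\le1\bigr\}=\infty .
\]
\end{theorem}

\begin{proof}
{\it Step 1: the coefficients.} For $0<\varepsilon\le1/20$, let
\[
f_\varepsilon(x):=\e^{-\varepsilon(2x-\sin2x)}\sin x,\qquad
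\varrho_\varepsilon(x):=1+8\varepsilon\sin2x-16\varepsilon^2\sin^4x .
\]
Direct differentiation gives $f_\varepsilon''+\varrho_\varepsilon f_\varepsilon=0$. Moreover, $|\varrho_\varepsilon-1|\le9\varepsilon$, and $\varrho_\varepsilon=1$ at the multiples of $\pi$.

Choose $\omega_0\ge20^{1/\alpha}$ and then $\omega_j$, $j\ge1$, such that $\omega_j/\omega_{j-1}$ is an integer and $\omega_j^\alpha\ge\omega_{j-1}$. Put $\varepsilon_j=\omega_j^{-\alpha}$ and $y_j=\pi/\omega_j$. We define $\varrho(y)=\varrho_{\varepsilon_j}(\omega_jy)$ on $[y_j,y_{j-1}]$, and $\varrho=1$ elsewhere. On each of these intervals,
\[
|\varrho(y)-\varrho(y')|\le C\varepsilon_j\min(1,\omega_j|y-y'|)\le C|y-y'|^\alpha ,
\]
and $\varrho=1$ at the endpoints. Hence $\varrho\in C^{0,\alpha}$. With $R=|x|$, we set
\[
\mu_2:=\max(R,1/2)^{-3},\qquad E\,D(w):=2\mu_2D(w),\qquad\rho_2:=\mu_2\,\varrho(1-R).
\]

{\it Step 2: reduction to a scalar symbol.} Let $x^\perp=(-x_2,x_1)$. Both subproblems commute with rotations and reflections, so they preserve the fields that are a radial function times $x^\perp$. Interface errors $\eta^k(t)x^\perp$ therefore satisfy $\hat\eta^{k+1}=-q(s)\hat\eta^k$, where
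\[
q:=S_2/S_1,\qquad S_2(s):=\langle S(s)x^\perp,x^\perp\rangle,\qquad S_1(s):=a_s(u,u),
\]
and $u$ is the transformed Stokes solution with trace $x^\perp$. Let $\Real s\ge1$ and $\tilde u=(1-|s|^{1/2}(R-1))_+x^\perp$. Then $a_s(u,u)=a_s(u,\tilde u)$ and $|\tilde u|_{|s|}^2\le C|s|^{1/2}$, so \eqref{eq:coercive} gives $c\le|S_1(s)|\le C|s|^{1/2}$. Together with \eqref{eq:solid}, this also shows that $|q(s)|\le C|s|$.

{\it Step 3: a lower bound for $q$.} Let $\omega=\omega_j$ and $s=r+i\omega$ with $1\le r\le\omega$. The solution in the solid with trace $x^\perp$ is $z=\phi(y)x^\perp$, $y=1-R$. Since
\[
b_s(z,z)=2\pi\int_0^1\bigl(s^2\rho_2|\phi|^2+\mu_2|\phi'|^2\bigr)R^3\,dR,
\]
we have $\phi''=s^2\varrho\phi$ for $0<y<1/2$, and $\phi(0)=1$. In this step, $\norm{\phi}$ is the norm in $L^2(0,1/2)$.

Define $\psi(y)=\e^{-2\pi\varepsilon_j}\sin\omega y$ on $[0,y_j]$ and $\psi(y)=f_{\varepsilon_j}(\omega y)$ on $[y_j,y_{j-1}]$. This function is $C^1$ and vanishes at $0$ and $y_{j-1}$. It satisfies
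\[
\psi'(0)\ge\omega/2,\qquad|\psi'(y_{j-1})|\le\omega\,\e^{-2\pi\omega^{1-2\alpha}},\qquad\norm{\psi}^2\le C\omega^{\alpha-1}.
\]
Furthermore, $\psi''+\omega^2\tilde\varrho\psi=0$, where $\tilde\varrho=1$ on $[0,y_j]$ and $\tilde\varrho=\varrho$ on $[y_j,y_{j-1}]$. Green's formula gives
\[
\psi'(0)-\phi(y_{j-1})\psi'(y_{j-1})=\int_0^{y_{j-1}}(s^2\varrho+\omega^2\tilde\varrho)\,\phi\psi\,dy .
\]
We have $|s^2+\omega^2|\le3r\omega$ and $|\varrho-\tilde\varrho|\le9\varepsilon_{j+1}\le9/\omega$. Also, $|\phi(y_{j-1})|\le C(\norm{\phi}+\norm{\phi''})\le C\omega^2\norm{\phi}$. It follows that $\omega\le Cr\omega^{(1+\alpha)/2}\norm{\phi}$. As in \eqref{eq:passive}, we then get
\[
\Real S_2(s)\ge cr\norm{\phi}^2\ge c\,\omega^{1-\alpha}/r .
\]
With the upper bound for $S_1$, this yields
\begin{equation}\label{eq:qlower}
|q(r+i\omega_j)|\ge c\,\omega_j^{1/2-\alpha}/r .
\end{equation}

{\it Step 4: return to the time window.} Suppose that the supremum is finite. Taking $e^0=\eta^0(t)\varphi$ with a fixed $\varphi\in V$ of trace $x^\perp$, we obtain
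\[
\norm{\eta^k}_{L^2(0,T)}\le C\norm{\partial_t^l\eta^0}_{L^2(0,T)},
\]
for real and hence for complex $\eta^0$. Constants may now depend on $k$, $l$ and $T$. Let $\omega=\omega_j$ and $r=1+(k+1)T^{-1}\log\omega$, with $j$ so large that $\max(2,1/T)\le r\le\omega$. Take $\eta^0(t)=\chi(rt)\e^{i\omega t}$, where $\chi\in C_c^\infty(0,1)$ is nonnegative and not zero.

Then $\hat\eta^0(r+i\omega)=c/r$ and $\norm{\partial_t^l\eta^0}_{L^2}\le C\omega^lr^{-1/2}$. The bound $|q(s)|\le C|s|$ on $\Real s=1$ gives $\norm{\e^{-t}\eta^k}_{L^2(0,\infty)}\le C\omega^k$. Splitting the Laplace integral of $\eta^k$ at $T$, we find
\[
\frac cr\,|q(r+i\omega)|^k\le r^{-1/2}\norm{\eta^k}_{L^2(0,T)}+C\e^{-(r-1)T}\omega^k\le\frac{C\omega^l}{r}+\frac C\omega .
\]
Thus $|q(r+i\omega)|^k\le C\omega^l$. Since $r$ grows only logarithmically and $k(1/2-\alpha)>l$, this contradicts \eqref{eq:qlower} as $j\to\infty$.
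\end{proof}

\section{Conclusion}

For a viscous incompressible fluid and a bulk elastic solid, the assignment of the coupling conditions alone decides whether continuous waveform relaxation converges. With Dirichlet data for the solid, the error is bounded by $(CT/k)^{k/2}$ on every Lipschitz geometry. With Dirichlet data for the fluid, it grows superlinearly for every relaxation parameter. For Stokes flow, we showed that the first rate is sharp, that it holds down to $C^{0,1/2}$ coefficients and not below, and that the best time-discrete convergence factors are of order $\sqrt{\Delta t}$ and at a distance of order $\sqrt{\Delta t}$ from one, respectively.

The material parameters enter only through the constants, but these can be large. For the shear motion of two half-spaces with solid shear modulus $\mu_2$, the symbol is $K(s)=(\rho_2\mu_2/(\rho_1\mu s))^{1/2}$. The relevant time scale is then $\rho_1\mu/(\rho_2\mu_2)$, which is very short for a stiff solid in a nearly inviscid fluid. On longer windows, NDWR can amplify the error for many iterations before it converges, in agreement with the restriction to light solids in~\cite{BHS,SBHS}. Moving interfaces and the effect of a spatial discretization are not covered by our analysis.

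\end{document}
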